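\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\title{Brill-Noether loci of codimension up to $3g-O(1)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is an absolute constant $B$ such that, for $r\ge 11$, $d\le g-1$ and $-3g+B\le\rho(g,r,d)\le 0$, the Brill-Noether locus $\M^r_{g,d}\subseteq\M_g$ has an irreducible component of codimension exactly $-\rho$.
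On the generic curve of this component every $g^r_d$ has surjective Petri map, and there is no linear series with smaller Brill-Noether number.
The range for $\rho$ is optimal up to the value of $B$.
As an application, a locus in this range is never contained in a Brill-Noether locus of larger expected codimension.
The proof controls all line bundles on certain smoothings of a chain of elliptic curves by counting zeros of the theta function.

Mathematics Subject Classification 14H10, 14H51, 14H42
\end{abstract}

\maketitle

The complex curves of genus $g$ that carry a $g^r_d$ form a closed subset $\M^r_{g,d}$ of $\M_g$. By Serre duality we may assume $d\le g-1$.
When $\rho=g-(r+1)(g-d+r)$ is negative, each component of $\M^r_{g,d}$ has codimension at most $-\rho$ (see \cite{St}).
One would like to know when some component has codimension exactly $-\rho$, and whether the Petri map $H^0(A)\otimes H^0(K\otimes A^{-1})\to H^0(K)$ of a $g^r_d$ on its generic curve is then surjective.
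Clearly one needs $-\rho\le 3g-3$.

Teixidor i Bigas proved both statements for $-\rho\le g-r-1$ in \cite[Theorem 2.1]{T}.
Pflueger obtained components of the expected dimension for $-\rho\le g-3$ in \cite[Theorem A]{Pf} (see also \cite{BH}).
For more negative $\rho$, components of the expected dimension have been found in the Hilbert scheme (\cite{Pa}, \cite{Lo}) and in the space of pairs consisting of a curve and a linear series.
For the space of pairs, \cite[Theorem B]{Pf} reaches $-\rho\le(3-\epsilon_r)g-O(g^{5/6})$, where $\epsilon_r$ tends to $0$ as $r$ grows and vanishes when $4$ divides $r+1$.
A priori, the image of such a component could lie inside a larger component of $\M^r_{g,d}$. To rule this out, one has to control the other $g^r_d$'s on the curve as well.

We prove that for all $r\ge11$ and $0\le-\rho\le3g-B$, with $B$ independent of $g,r,d$, the locus $\M^r_{g,d}$ itself has a component of codimension $-\rho$.
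On its generic curve, the Petri map of \emph{every} $g^r_d$ is surjective and every line bundle satisfies $h^0h^1\le(r+1)(g-d+r)$ (see Theorem \ref{main}).
We do not settle the ranks $r\le10$ or the boundedly many values $3g-B<-\rho\le3g-3$, and we do not compute $B$.

A related question concerns inclusions. One expects $\M^r_{g,d}\not\subseteq\M^{r'}_{g,d'}$ when $\rho(g,r',d')<\rho(g,r,d)$ (see \cite[Section 3]{AHL}).
For expected maximal loci, which have $-\rho\le r+1$, this was proved in \cite{BH}, and the inclusions among those loci were determined in \cite{AHK}.
We obtain it in the whole range above (see Theorem \ref{noninc}).

As in \cite{T} and \cite{Pf}, we start from a filling of a rectangle and a chain of elliptic curves whose nodes differ by torsion.
In \cite{T} an index fills at most two boxes. Here it fills four on average, and the extra conditions are imposed on the smoothing parameters and on the moduli of the elliptic curves.
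These conditions are akin to Speyer's well-spacedness (\cite{Sp}, \cite{JR}).
Our gluing step is modeled on Pflueger's subadditivity \cite{Pf} and on the regeneration argument of \cite{EH}.
Translates of the theta divisor were used to lift special divisors in \cite{CJP}.
The count of zeros by residue classes is borrowed from Skolem's method for recurrence sequences.

\section{Theta functions near a chain of elliptic curves.}

We fix a rectangle with $\alpha$ columns and $\beta$ rows and write $n_0=\alpha\beta$.

A \emph{marked curve} is a chain $C$ of one or more non-singular curves of positive genus, with distinct non-singular points $P$ on the first component and $Q$ on the last.
If the genus is $h$, its deformation space has dimension $3h-1$.
Let $J(C)$ be the product of the varieties $\operatorname{Pic}^{g(\Gamma)-1}(\Gamma)$ over the components $\Gamma$, and let $\Theta$ be the sum of the pull-backs of their theta divisors.
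A divisor $D$ of degree $h-1$ that avoids the nodes defines a point $[D]\in J(C)$. Its component on $\Gamma$ is
\[ D|_\Gamma+\sum_q\bigl(\deg D|_{Y_q}-g(Y_q)\bigr)\,q, \]
where $q$ runs over the nodes on $\Gamma$ and $Y_q$ is the part of the chain beyond $q$.

For curves of compact type, the period matrix $\Omega$, the Abel-Jacobi map and Riemann's constant extend holomorphically over the deformation space (see \cite[Chapter III]{F}).
So $J$, $\Theta$ and $[D]$ vary holomorphically, and we may identify $J$ with $\CC^h/(\ZZ^h+\Omega\ZZ^h)$ so that $\Theta$ is defined by the theta function $\theta$ with all characteristics equal to $\frac12$.
We write $w$ for the class of $P-Q$.

\begin{definition}\label{defsharp}
The \textbf{weight} of $z\in J(C)$ is $\sum_{|n|\le n_0}\operatorname{mult}_{z+nw}\Theta$.
We call $z$ \textbf{rigid} if there is no vector $\xi\ne0$ such that $\partial_\xi$ kills the initial form of $\theta$ at every point $z+nw$, $|n|\le n_0$.
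A non-singular marked curve $C$ is \textbf{$m$-sharp} if
\begin{enumerate}[(a)]
\item every point of $J(C)$ has weight at most $m$;
\item the points of weight $m$ are rigid;
\item in the $(4h-1)$-dimensional total space of $J$ over the deformation space, the locus of weight at least $m$ has codimension at least $m$ at each of its points over $C$.
\end{enumerate}
\end{definition}

The weight is upper semicontinuous in families and additive over the components of a chain.
If $C$ is non-singular and $L\in J(C)$, we put $L_n=L(nP-nQ)$. By Riemann's singularity theorem \cite[Chapter VI]{ACGH}, the weight of $L$ is $\sum_{|n|\le n_0}h^0(L_n)$.

\begin{definition}
The \textbf{content} of the box in row $i$ and column $j$ is $i-j$.
A \textbf{shape} is the difference of two nested Young diagrams in the rectangle; the two diagrams are part of the data.
If their $j$-th columns have lengths $p_j+j\le p'_j+j$, then the sequences $p_j$ and $p'_j$ are strictly decreasing, and column $j$ of the shape has contents $p_j+1,\dots,p'_j$.
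A line bundle $L\in J(C)$ on a non-singular marked curve \textbf{realizes} the shape if there are effective divisors $D_1,\dots,D_\alpha$, containing neither $P$ nor $Q$, with
\begin{equation}\label{real}
L=[D_j-(p_j+1)P+p'_jQ],\qquad j=1,\dots,\alpha .
\end{equation}
\end{definition}

\begin{lemma}\label{lemreal}
If $L$ realizes a shape with $m$ boxes, its weight is at least $m$. If the weight is $m$, then $h^0(D_j)=1$ for all $j$.
\end{lemma}
\begin{proof}
Let $s_j$ be the rational section of $L$ with the divisor in \eqref{real}.
The $s_j$ have distinct orders at $Q$, so they are independent, and $s_j\in H^0(L_n)$ exactly when $p_j<n\le p'_j$.
This gives the inequality. If equality holds, these sections span every $H^0(L_n)$.

Assume equality and $h^0(D_j)\ge2$. Then $L$ has a non-zero rational section, regular away from $P,Q$, of order at least $-p_j$ at $P$ and at least $p'_j$ at $Q$.
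It lies in $H^0(L_{p_j})$, so it is a combination of the $s_i$ with $i>j$. Its order at $Q$ is then some $p'_i<p'_j$, a contradiction.
\end{proof}

\begin{proposition}\label{glue}
Let $\sigma_1,\sigma_2$ be shapes with $m_1,m_2$ boxes such that the outer diagram of $\sigma_1$ is the inner diagram of $\sigma_2$.
If $\sigma_i$ is realized on an $m_i$-sharp curve $C_i$ of genus $h_i$, then $\sigma_1\cup\sigma_2$ is realized on an $(m_1+m_2)$-sharp curve of genus $h_1+h_2$.
\end{proposition}
\begin{proof}
Put $m=m_1+m_2$ and $h=h_1+h_2$. Glue the second marked point of $C_1$ to the first marked point of $C_2$ to obtain a marked curve $X$.
We first show that the non-singular curves near $X$ are $m$-sharp.

Condition (a) follows from additivity, semicontinuity and the properness of $J$.
A point of weight $m$ on $J(X)$ is a pair of points of weights $m_1,m_2$. The initial forms of $\theta$ are products of forms in separate variables, so such a point is rigid.
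If points of weight $m$ converge to it, each of their multiplicities eventually agrees with that of the limit. A limit of unit vectors $\xi$ violating rigidity would then violate it on $X$. This proves (b).
Over the divisor of nodal curves, the locus $\Sigma$ of weight $m$ has dimension at most $\sum(4h_i-1-m_i)=4h-2-m$. Hence $\dim\Sigma\le4h-1-m$, which is (c).

Let $L^i,D^i_j$ realize $\sigma_i$. Then $L=(L^1,L^2)$ and $D_j=D^1_j+D^2_j$ satisfy \eqref{real} on $X$ for $\sigma_1\cup\sigma_2$.
The nearby data consisting of a curve, a point $L$ and effective divisors $D_j$ form a manifold of dimension $4h-1+(\alpha h-m)$, on which \eqref{real} imposes $\alpha h$ equations.
The solutions therefore have dimension at least $4h-1-m$.
By Lemma \ref{lemreal}, those on nodal curves inject into $\Sigma$, so they have dimension at most $4h-2-m$.
Hence there are solutions on non-singular curves arbitrarily close to $X$.
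\end{proof}

Consider now a chain of elliptic curves $(E_k,P_k,Q_k)$, $k=1,\dots,h$, with $Q_k$ glued to $P_{k+1}$, and $P=P_1$, $Q=Q_h$.
On its deformation space put $\tau_k=\Omega_{kk}$, $t_{kl}=\Omega_{kl}/2\pi i$ for $k<l$, and $t_k=t_{k,k+1}$.
By the first-order formula for the period matrix at a separating node (\cite[Chapter III]{F}, \cite{Y}), $t_k$ is a reduced equation for the divisor where the $k$-th node persists.
So the $\tau_k$, the $t_k$ and the coordinates $w_k$ of a lift of $w$ to $\CC^h$ are local coordinates.
As $t_{kl}$ vanishes when a node between $E_k$ and $E_l$ persists, it is divisible by $t_k\cdots t_{l-1}$.
The heat equation gives the Taylor expansion
\begin{equation}\label{heat}
\theta(z)=\exp\Big(\sum_{k<l}t_{kl}\frac{\partial^2}{\partial z_k\partial z_l}\Big)\prod_k\vartheta(z_k,\tau_k),
\end{equation}
where $\vartheta$ is the odd Jacobi theta function. Its logarithmic derivative is
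\begin{equation}\label{Z}
Z(u,\tau)=\frac{\vartheta'}{\vartheta}(u,\tau)=\pi\cot\pi u+4\pi\sum_{\nu\ge1}\frac{q^\nu}{1-q^\nu}\sin2\pi\nu u,\qquad q=e^{2\pi i\tau},
\end{equation}
the series being valid for $|\operatorname{Im}u|<\operatorname{Im}\tau$. We omit $\tau$ when the elliptic curve is clear.

\begin{lemma}\label{abel}
Let $D$ be a divisor of degree $h-1$ that moves with the curve and is the sum of an effective divisor $D^+$ away from the nodes and of multiples of $P,Q$.
Count these multiples as lying to the left and to the right of all components, respectively.
Assume that on the chain $D^+$ has degree $0$ on $E_k$ and degree $1$ or $2$ on each neighbor of $E_k$, and that $D$ has degree $k-1$ to the left of $E_k$.
If $z\in\CC^h$ is a lift of $[D]$ with $z_k$ small, then
\[ z_k\equiv-t_{k-1}\Psi^--t_k\Psi^+\pmod{(t_1,\dots,t_{h-1})^2}. \]
Here $\Psi^+=Z(z_{k+1})$ if $D^+$ has degree $1$ on $E_{k+1}$. If $D^+|_{E_{k+1}}=R+R'$, then
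\[ \Psi^+=Z(R-P_{k+1})+Z(R'-P_{k+1})-Z(Q_{k+1}-P_{k+1}), \]
with the arguments lifted to $\CC$ so that their signed sum is $z_{k+1}$.
The term $\Psi^-$ is defined likewise on $E_{k-1}$, with $P$ and $Q$ interchanged. A missing neighbor contributes no term.
\end{lemma}
\begin{proof}
The coordinate $z_k$ vanishes as long as the nodes on $E_k$ persist.
To find the coefficient of $t_k$, smooth only the $k$-th node, which produces a component $\Gamma$ of genus two.
The component of $[D]$ on $\Gamma$ is a point $R$ or the divisor $R+R'-Q_{k+1}$.
Each of these points lies on the theta divisor of $\Gamma$, in the region where by \eqref{heat} it has equation $z_k=-t_kZ(z_{k+1})+O(t_k^2)$.
Adding the contributions gives $\Psi^+$. The other side is symmetric.
\end{proof}

We now let the chain be special. Fix integers $N$ and $e_k$, and numbers $w^0_k\in\frac1N\ZZ$ of order $N/e_k\ge2$ modulo $\ZZ$. Put
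\[ y_k=w_k-w^0_k,\qquad\eps=y_1,\qquad\lambda^-_k=t_{k-1}/y_k\ \ (k>1),\qquad\lambda^+_k=t_k/y_k\ \ (k<h). \]
Every $y_k$ and $t_k$ is $\eps$ times a Laurent monomial in the $\lambda$'s.
Fix a point $o=(0,\lambda^0,\tau^0)$ in the coordinates $(\eps,\lambda,\tau)$, with all entries of $\lambda^0$ non-zero.
The points near $o$ with $\eps\ne0$ form an open set of non-singular curves in the deformation space. We call them the \emph{curves near $o$}.

Given $z^0\in\prod E_k$, call $n\in\ZZ$ a \emph{gate} of $E_k$ if $z^0_k+nw^0_k=0$ in $E_k$.
If $E_k$ has gates, they form $e_k$ classes modulo $N$. Let $K_n$ be the set of $k$ such that $n$ is a gate of $E_k$.

\begin{lemma}\label{count}
On the curves sufficiently near $o$, all weights are at most $m=\sum e_k$.
Suppose that a sequence of such curves tends to $o$ and carries points $z$ of weight $m$ tending to $z^0$. Then every $E_k$ has gates, and for each $n$ the function
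\[ f_n(s)=\theta(z+nw^0+sy/\eps) \]
eventually has exactly $|K_n|$ zeros, with multiplicity, in a small fixed disc around $0$. They are all of the form $n'\eps$ with $n'\equiv n\pmod N$ and $|n'|\le n_0$.
\end{lemma}
\begin{proof}
Take any sequence of curves tending to $o$, with points $z$. After passing to a subsequence, $z\to z^0$.
Then $f_n$ tends to $\prod_k\vartheta(z^0_k+nw^0_k+s\eta_k)$, where $\eta_k=\lim y_k/\eps\ne0$.
This function vanishes to order $|K_n|$ at $0$. By Hurwitz's theorem, $f_n$ eventually has $|K_n|$ zeros in a small disc.

For $n'\equiv n\pmod N$, the argument of $\theta$ at $s=n'\eps$ is $z+n'w$ modulo $\ZZ^h$. So $f_n$ vanishes there to order at least $\operatorname{mult}_{z+n'w}\Theta$.
The weight of $z$ is therefore at most $\sum_{n\bmod N}|K_n|\le\sum e_k$. Equality in both places gives the remaining claims.
\end{proof}

\begin{example}\label{small}
In both cases below, the shape has $m$ boxes and $L$ has weight $m$.
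For a column without boxes, neither $p_j$ nor $p_j+1$ is a content of the shape, so $L_{p_j}$ and $L_{p_j+1}$ have no sections.
The system $|L_{p_j}(P)|=|L_{p_j+1}(Q)|$ has degree $h$, so it has a member $D_j$, and this member avoids $P$ and $Q$. Only the other columns need checking.
\begin{enumerate}[(a)]
\item An elliptic curve with $P-Q$ not torsion is $1$-sharp. The bundle $\OO(nQ-nP)$ realizes any single box of content $n$.

\item Call a $2\times2$ square without its lower right box a \emph{hook}. Any hook is realized on a $3$-sharp curve of genus two.

Indeed, take $h=2$, $N=4$ and $w^0=(\frac14,-\frac12)$, so that $e_1+e_2=3$.
Let $Q$ be the Weierstrass point with $[Q]=(0,\frac12)$, and let $P$ be the point with $[P]=(\frac14+t_1,-t_1Z(\frac14,\tau_1)+O(t_1^2))$.
Choose $\tau_1$ with $Z(\frac14,\tau_1)\neq0$. For small $t_1$, Lemma \ref{count} bounds all weights by $3$, and $nw\ne0$ for $0<|n|\le2n_0$.
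A point of weight $3$ gives three distinct points of $\Theta\cong C$. Their tangent lines are not all parallel, because the Gauss map has degree two. Such a point is therefore rigid and isolated.
By (a) and Proposition \ref{glue}, a generic marked curve of genus two has no point of weight $3$. So condition (c) holds too.

Finally, $L=\OO(Q)$ realizes the hook with contents $-1,0,1$, with divisors $0$ and the hyperelliptic conjugate of $P$. Its translates $L_n$ realize the other hooks.
\end{enumerate}
\end{example}

\section{Fillings with four boxes for each elliptic curve.}

From now on $N=1020=3\cdot4\cdot5\cdot17$. For $s\in\ZZ$ put
\[ (e_{3s+1},e_{3s+2},e_{3s+3})=(3,4,5),\qquad(c_{3s+1},c_{3s+2},c_{3s+3})=(s,s+5,s+11). \]
Modulo $17$, the differences $c_{k+1}-c_k$ are $5,6,7,5,6,7,\dots$. Hence
\begin{equation}\label{mod17}
c_{k+1}-c_k\not\equiv\pm(c_k-c_{k-1}),\qquad c_l-c_k\not\equiv0,\pm1,\pm2,\pm3\ \text{ for }1\le|l-k|\le2\pmod{17}.
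\end{equation}
Let $0<u_k<N$ satisfy $u_k\equiv0\pmod{e_k}$ and $u_k\equiv1\pmod{N/e_k}$, and put $\zeta^\pm_k=u_{k\pm1}(c_k-c_{k\pm1})/N\in\QQ/\ZZ$. These numbers depend only on $k$ modulo $3$, and $60\zeta_k^\pm\neq0$.

Consider variables $\lambda^\pm_k\in\CC^*$ and $\tau_k$ in the upper half plane, for $k\in\ZZ$.
For $\zeta=(\zeta^-,\zeta^+)\in(\frac1N\ZZ/\ZZ)^2$ with $e_k\zeta^-\ne0$ and $e_k\zeta^+\ne0$, and for $0\le i<e_k$, define
\[ F^\zeta_{k,i}=\lambda^-_kZ\Big(\zeta^-+\frac i{e_k},\tau_{k-1}\Big)+\lambda^+_kZ\Big(\zeta^++\frac i{e_k},\tau_{k+1}\Big),\qquad\Phi^\zeta_k=\big(F^\zeta_{k,0}-F^\zeta_{k,i}\big)_{0<i<e_k}. \]
We assign $e_k-1$ variables to the index $k$: the two $\lambda^\pm_k$, together with $\tau_{k+1}$ if $e_k=4$, and with $\tau_{k-1},\tau_{k+1}$ if $e_k=5$.
Each variable is assigned to exactly one index. Moreover, $\Phi^\zeta_k$ involves only variables assigned to $k$ or to indices $l$ with $e_l>e_k$, so a system of such maps is block triangular.
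Let $\Delta^\zeta_k$ be the Jacobian determinant of $\Phi^\zeta_k$ in the variables assigned to $k$.

\begin{lemma}\label{arith}
Let $H\in\CC[v_1,\dots,v_a,u]$ be irreducible and homogeneous of degree at least $2$, and assume that it involves $u$.
For infinitely many primes $p$ there is $\bar v\in\ZZ^a$ such that $H$ has no integer zero with $v\equiv\bar v\pmod p$.
\end{lemma}
\begin{proof}
Suppose that $H$ is not proportional to a rational polynomial. Expanding its coefficients in a basis over $\QQ$, we see that its integer zeros are common zeros of rational polynomials without common factor.
Eliminating $u$, they satisfy $H_0(v)=0$ for some non-zero $H_0\in\ZZ[v]$. Take $\bar v$ and $p$ with $p\nmid H_0(\bar v)$.

We may now assume that $H$ has integer coefficients.
If $H=H_1(v)u+H_0(v)$, then $H_1$ is non-constant and prime to $H_0$. Take a point over a number field with $H_1=0\ne H_0$, and reduce it modulo primes of degree one.
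If $H$ has degree at least $2$ in $u$, Hilbert's irreducibility theorem gives $\bar v$ such that $H(\bar v,u)$ is irreducible over $\QQ$ of degree at least $2$.
By Chebotarev's theorem, this polynomial has no root modulo infinitely many primes.
\end{proof}

\begin{proposition}\label{param}
There are a multiple $M$ of $N$ and vectors $\bar v_k\in\ZZ^{e_k-1}$, depending only on $k$ modulo $3$, with $\bar v_{k,i}\equiv iN/e_k\pmod N$, which have the following property.
For any integer vectors $v_k\equiv\bar v_k\pmod M$, $k\in\ZZ$, the system $\Phi_k^{\zeta_k}=v_k$ has a solution such that for all $k$:
\begin{enumerate}[(a)]
\item $\Delta^\zeta_k\ne0$ whenever $60\zeta^-\ne0$ and $60\zeta^+\neq0$;
\item $|\lambda^-_{k+1}/\lambda^+_{k-1}|_p<1$, for a fixed non-archimedean absolute value $|\cdot|_p$ on $\CC$;
\item if $e_k\ge4$ and $F^\zeta_{k,i}-F^\zeta_{k,i'}\in\ZZ$ for some $\zeta$ and some $i\ne i'$, then $60\zeta^-=\pm60\zeta^-_k$ and $60\zeta^+=\pm60\zeta^+_k$, with independent signs.
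\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The Jacobians.}
By \eqref{Z}, an identity $\sum a(u)Z(u,\tau)=0$, with $u$ running over the non-zero elements of $\frac1N\ZZ/\ZZ$, implies $\sum a(u)\sin2\pi\nu u=0$ for all $\nu$. Therefore
\begin{equation}\label{even}
\sum a(u)Z(u,\tau)=0\text{ for all }\tau\quad\Longrightarrow\quad a(u)=a(-u)\text{ for all }u.
\end{equation}
If $60\zeta^+\ne0$, the points $\zeta^++i/e_k$ and their negatives are all distinct, and similarly for $\zeta^-$.
So in the situation of (a) we have $\Phi^\zeta_k=\lambda^-_k\phi^-(\tau_{k-1})+\lambda^+_k\phi^+(\tau_{k+1})$, where each of the curves $\phi^\pm$ spans $\CC^{e_k-1}$.
Up to a monomial in $\lambda$, the determinant $\Delta^\zeta_k$ for $e_k=3,4,5$ is, respectively,
\[ \phi^-\wedge\phi^+,\qquad\phi^-\wedge\phi^+\wedge\dot\phi^+,\qquad\phi^-\wedge\dot\phi^-\wedge\phi^+\wedge\dot\phi^+ . \]
None of these vanishes identically. For the last one, project the curve $\phi^-$ in $\mathbb P^3$ from a tangent line of $\phi^+$: the resulting map to $\mathbb P^1$ is non-constant.

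\emph{Algebraicity.}
The functions $Z(u,\tau)$ above are modular forms of weight one for $\Gamma(N)$ (see \cite[Section 4.8]{DS}).
Let $\Gamma(N)$ act on each triple $(\tau_k,\lambda^+_{k-1},\lambda^-_{k+1})$, with weight $-1$ on the last two entries.
The quotient $\mathcal Y$ is a $(\CC^*)^2$-bundle over the modular curve, so it is a non-singular irreducible variety.
The $F^\zeta_{k,i}$ and the ratios $\varrho_k=\lambda^-_{k+1}/\lambda^+_{k-1}$ are regular functions on products of copies of $\mathcal Y$, and each condition in (a) is Zariski open.

\emph{A periodic solution.}
Take all variables periodic of period $3$. The three maps $\Phi_k^{\zeta_k}$ define a morphism $\mathcal Y^3\to\mathbb A^9$, which is dominant by block triangularity.
So (a) holds at some point lying over a rational point $(v_1,v_2,v_3)$.
Keep all variables fixed except $\lambda^\pm_1$. This does not affect (a), and $v_1$ is an invertible linear function of $(\lambda_1^-,\lambda_1^+)$.
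The product $\varrho_1\varrho_2\varrho_3$ is a constant times $\lambda^-_1/\lambda^+_1$, so it is a M\"obius function of $[v_1]\in\mathbb P^1$.

Choose a prime $p\nmid N$ and a field isomorphism $\CC\cong\CC_p$ that takes the zero of this function into $\mathbb P^1(\QQ_p)$. This is possible because a field generated over $\QQ$ by one element embeds in $\QQ_p$ for infinitely many $p$.
We can then change the rational vector $v_1$ so that $0<|\varrho_1\varrho_2\varrho_3|_p<p^{-3}$.
Multiplying $v_k$ and $\lambda^\pm_k$ by $p^{a_k}$ multiplies $\varrho_k$ by $p^{a_{k+1}-a_{k-1}}$, and these three exponents can be any integers with sum zero.
So we can make all $|\varrho_k|_p<1$. After a common rescaling, the $v_k$ are integral.

\emph{Conditions (a) and (b).}
Let the $v_k$, $k\in\ZZ$, be $p$-adically close to these periodic vectors.
Using the implicit function theorem over $\CC_p$, solve first the equations with $e_k=5$, then those with $e_k=4$, and then those with $e_k=3$.
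Only three implicit functions are involved, so the solution is close to the periodic one uniformly in $k$.
Thus (a) and (b) are ensured by a congruence on the $v_k$ modulo a fixed power of $p$.

\emph{Condition (c).}
Let $e_l=5$, so that $e_{l+2}=4$. The seven variables assigned to $l$ and $l+2$, modulo $\Gamma(N)^3$, form an irreducible variety, which $\Phi=(\Phi_l^{\zeta_l},\Phi_{l+2}^{\zeta_{l+2}})$ maps dominantly to $\mathbb A^7$.
Let $G=F^\zeta_{k,i}-F^\zeta_{k,i'}$, with $k\in\{l,l+2\}$ and $i\ne i'$. Assume that the conclusion of (c) fails for $\zeta$, say on the $+$ side.
The coefficient of $\lambda^+_k$ in $G$ is $Z(u)-Z(u')$, where $u\ne u'$ are non-zero and lie outside $\pm(\zeta^+_k+\frac1{e_k}\ZZ)$.
If $G$ were a linear combination of the components of $\Phi$, then \eqref{even} would give $u=u'=\frac12$.
Hence the image of $(\Phi,G)$ is dense in an irreducible hypersurface of $\mathbb A^8$ which is a cone and not a hyperplane.

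Lemma \ref{arith} now gives a congruence on $(v_l,v_{l+2})$ modulo a prime, under which $G\notin\ZZ$ for every solution.
Up to a shift of the indices by a multiple of $3$, there are finitely many $G$. Use for them distinct primes not dividing $Np$, and combine all the congruences by the Chinese remainder theorem.
\end{proof}

We fix $M$ and the $\bar v_k$. They do not depend on the rectangle.
Let $\gamma_1,\dots,\gamma_{12}$ be the numbers $c_k+\bar v_{k,i}$ for $k=1,2,3$ and $0\le i<e_k$, where $\bar v_{k,0}=0$.

\begin{definition}\label{twelve}
A \textbf{twelvefold filling} of length $T\ge2$ of a shape is a filling with $T$ consecutive integers, strictly increasing along rows and columns, such that each of these integers $s$ occupies twelve boxes, with contents congruent to $\gamma_1+s,\dots,\gamma_{12}+s$ modulo $M$.
We also allow the transposed version, in which the contents are congruent to $-\gamma_1-s,\dots,-\gamma_{12}-s$ for all $s$.
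\end{definition}

We attach a special chain to such a filling. In the transposed version, replace the contents by their negatives in this construction.
Adding a constant to all the $c_k$ changes nothing above, so we may assume that the labels are $0,\dots,T-1$.

Split the boxes labeled $s$ into groups of $3,4,5$ according to the definition of the $\gamma_i$, and relabel these groups $3s+1,3s+2,3s+3$.
The boxes labeled $k$ now have contents $n_{k,i}\equiv c_k+\bar v_{k,i}\pmod M$.
Let $(\lambda^0,\tau^0)$ be the solution given by Proposition \ref{param} for $v_k=(n_{k,i}-n_{k,0})_i$, where we take $v_k=\bar v_k$ if $k$ is not a label.

Put $h=3T-2$. Among the three boxes labeled $1$, keep only the one with content congruent to $c_2$ modulo $3$.
Among the three labeled $h$, keep only the one with content congruent to $c_{h-1}$ modulo $3$.
Discard also the boxes labeled $h+1$ and $h+2$.
What remains is a shape with $m=12T-13$ boxes, which we call the \emph{core}. The original shape is built from two single boxes, then the core, then eleven single boxes.

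For $k=1$ and $k=h$ only, we now reset $e_k=u_k=1$ and let $c_k$ be the content of the box that was kept.
By the choice of these boxes, $\zeta^-_2$, $\zeta^+_{h-1}$ and the classes of the $c_k$ modulo $17$ do not change.
Take $w^0_k=u_k/N$ for $1\le k\le h$, and $o=(0,\lambda^0,\tau^0)$.
Then $w^0_k$ has order $N/e_k$ and $\sum e_k=m$.
If $1\le|k-l|\le2$, then $e_k$ and $e_l$ are coprime, so for any $z^0$
\begin{equation}\label{share}
E_k\text{ and }E_l\text{ share at most one class of gates modulo }N.
\end{equation}

Let $z^0=(-c'_kw^0_k)_k$ for some integers $c'_k$, and introduce coordinates $x$ by $z_k=z^0_k+y_kx_k$.
If adjacent components share no gate, define for each gate $n$ of $E_k$
\[ \ell_k(n)=x_k+n+\lambda^-_kZ(z^0_{k-1}+nw^0_{k-1},\tau_{k-1})+\lambda^+_kZ(z^0_{k+1}+nw^0_{k+1},\tau_{k+1}), \]
omitting the term of a missing neighbor. Note that $\ell_k(n+N)=\ell_k(n)+N$.
For $1<k<h$ and $n\equiv c'_k+iN/e_k\pmod N$, we have
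\begin{equation}\label{ellF}
\ell_k(n)=x_k+n+F^\zeta_{k,i},\qquad\zeta^\pm=\frac{u_{k\pm1}(c'_k-c'_{k\pm1})}N,\qquad60\zeta^\pm=\frac{c'_k-c'_{k\pm1}}{17}\ \text{ in }\QQ/\ZZ .
\end{equation}
Eliminating each $x_k$ and using block triangularity and Proposition \ref{param}(a), we obtain the following.
\begin{itemize}
\item[$(*)$] Assume that consecutive $c'_k$ are distinct modulo $17$, and choose for every $k$ one gate $n$ in each of its $e_k$ classes. Then the $m$ functions $\ell_k(n)$ of $(x,\lambda,\tau)$ have independent differentials wherever $(\lambda,\tau)=(\lambda^0,\tau^0)$.
\end{itemize}

\begin{proposition}\label{sharp}
All curves sufficiently near $o$ are $m$-sharp.
\end{proposition}
\begin{proof}
Condition (a) of Definition \ref{defsharp} is Lemma \ref{count}.
Take any sequence of curves tending to $o$, with points $z$ of weight $m$. It suffices to prove (b) and (c) at these points along a subsequence, so we pass to subsequences freely.
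By Lemma \ref{count}, we can lift the points to $\CC^h$ so that $z\to z^0=(-c'_kw^0_k)_k$ for some integers $c'_k$. Thus $\eps x_k\to0$.

A term of \eqref{heat} corresponds to a graph on $\{1,\dots,h\}$, possibly with multiple edges, in which an edge $\{k,l\}$ contributes a factor $O(\eps^{|k-l|})$.
In $f_n(s)$, a vertex $k\in K_n$ lying on no edge contributes a unit times $s+\eps x_k$.

\emph{Step 1. Adjacent components share no gate.}
Let $\delta=\max(|\eps|^{1/2},|\eps x_1|,\dots,|\eps x_h|)$. We may assume that $\eps x_k/\delta\to a_k$ and $\eps/\delta^2\to\kappa$. These limits are not all zero.
Put $b_k=\lim\eps t_k/(y_ky_{k+1})\ne0$. Then $b_k/b_{k-1}$ is the value of $\lambda^-_{k+1}/\lambda^+_{k-1}$ at $o$.
By Proposition \ref{param}(b), the $|b_k|_p$ are strictly decreasing. So the $b_k$ are distinct and no non-empty sum of them is zero.

Only the graphs made of disjoint edges $\{k,k+1\}\subseteq K_n$ contribute to the limit of $\delta^{-|K_n|}f_n(\delta s)$.
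Up to a non-zero constant, this limit is therefore
\[ \prod_I\det(s+A_I). \]
Here $I$ runs over the maximal intervals in $K_n$, and $A_I$ is the tridiagonal matrix indexed by $I$ with diagonal entries $a_k$, entries $1$ above the diagonal and entries $-\kappa b_k$ below it.
By Lemma \ref{count}, the small zeros of $f_n$ are $O(\eps)=o(\delta)$, so every $A_I$ is nilpotent.
The traces of its first three powers give
\begin{equation}\label{traces}
\sum a_k=0,\qquad\sum a_k^2=2\kappa\sum b_k,\qquad\sum a_k^3=3\kappa\sum b_k(a_k+a_{k+1}),
\end{equation}
where the sums on the left run over $k\in I$ and those on the right over $\{k,k+1\}\subseteq I$.

If $1<k<h$, then $e_k\ge3$. By \eqref{share}, $I=\{k\}$ occurs for some $n$, and so $a_k=0$.
Each of the indices $1$ and $h$ also lies in some $I$. The first equation then gives $a_1=a_h=0$, unless $I=\{1,\dots,h\}$ occurs.
In that case $a_h=-a_1$, the third equation gives $\kappa a_1(b_1-b_{h-1})=0$, and then the second gives $a_1=0$.
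So all $a_k$ vanish, and hence $\kappa\ne0$. The second equation now forces $|I|=1$ for every $I$.

\emph{Step 2. The $x_k$ are bounded.}
By Step 1, an edge of length one contains at most one vertex of $K_n$.
So every term of $f_n(s)$ has order at least $|K_n|$ in the quantities $\eps$, $\eps x_k$, $s$.
Equality requires that no vertex of $K_n$ lie on two edges, and that each edge either have length one and meet $K_n$, or have length two and both ends in $K_n$.

Suppose that $\max|x_k|\to\infty$ and take $\delta=\max|\eps x_k|$.
Then $\delta^{-|K_n|}f_n(\delta s)$ tends to a non-zero multiple of $\prod_{k\in K_n}(s+\lim\eps x_k/\delta)$.
As in Step 1, all its roots are zero. This holds for every $n$, contradicting the choice of $\delta$.
We may therefore assume $x\to x^0$.

The same description shows that $G_n(s)=\eps^{-|K_n|}f_n(\eps s)$ is holomorphic in $(\eps,\lambda,\tau,x,s)$, including at $\eps=0$.
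There it is a polynomial of degree $|K_n|$ in $s$, whose leading coefficient is a nowhere vanishing function of $(\lambda,\tau)$.
By Lemma \ref{count}, its roots at $(o,x^0)$ are integers congruent to $n$ modulo $N$, of absolute value at most $n_0$.
Suppose that $k\in K_n$ and $k-2,k+2\notin K_n$. In the graphs of lowest order, the only possible edges at $k-1$, $k$ or $k+1$ are $\{k-1,k\}$ and $\{k,k+1\}$, and at most one of them occurs. Summing over the three possibilities,
\begin{equation}\label{factor}
s-n+\ell_k(n)\quad\text{divides}\quad G_n(s)|_{\eps=0}.
\end{equation}

\emph{Step 3. Components at distance two share no gate.}
Let $e_k\ge4$. By \eqref{share}, at least two classes of gates of $E_k$ are shared with neither $E_{k-2}$ nor $E_{k+2}$.
By \eqref{factor}, $\ell_k(n)$ is an integer at $(o,x^0)$ for both classes.
Subtracting, and using \eqref{ellF} and Proposition \ref{param}(c), we find that $c'_k-c'_l\equiv\pm(c_k-c_l)\pmod{17}$ for $l=k-1$ and for $l=k+1$.
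Every pair of adjacent indices contains one with $e_k\ge4$, so this congruence holds for all adjacent pairs.
By \eqref{mod17}, $c'_k\not\equiv c'_l\pmod{17}$ whenever $1\le|k-l|\le2$. As the gates of $E_k$ are congruent to $c'_k$ modulo $17$, the claim follows.

\emph{Step 4. Conditions (b) and (c).}
Now $(*)$ applies, and \eqref{factor} gives
\[ G_n(s)|_{\eps=0}=U_n(\lambda,\tau)\prod_{k\in K_n}\big(s-n+\ell_k(n)\big),\qquad U_n\ne0. \]
Call a gate $n$ of $E_k$ \emph{open} if $\ell_k(n)=0$ at $(o,x^0)$. Each class of gates of $E_k$ contains exactly one open gate, and it satisfies $|n|\le n_0$.
Let $\mu_n$ be the number of $k$ for which $n$ is open, so that $\sum\mu_n=m$.
Near $(o,x^0)$, for $\eps\ne0$ and $|n|\le n_0$, we have
\[ \operatorname{mult}_{z+nw}\Theta\le\operatorname{ord}_{s=n}G_n\le\mu_n, \]
and equality holds throughout at points of weight $m$.
These points therefore lie in the analytic set defined by $\operatorname{ord}_{s=n}G_n\ge\mu_n$ for all $n$.
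Near $(o,x^0)$, this set meets $\eps=0$ in the common zeros of the $m$ functions $\ell_k(n)$ with $n$ open.
By $(*)$, it has codimension at least $m$. This proves (c).

Suppose that the points of the sequence are not rigid.
Choose vectors $\xi$ violating rigidity, of length one in the coordinates $x$, and let $\xi^0$ be their limit.
As a function of $x$, $\partial_\xi G_n(n)$ vanishes to order at least $\mu_n$ at each point of the sequence. Hence so does $\partial_{\xi^0}G_n(n)$ at $(o,x^0)$.
There the initial form of $G_n(n)$ is a non-zero multiple of $\prod(x_k-x^0_k)$, the product over those $k$ for which $n$ is open.
So $\xi^0_k=0$ for these $k$. Every $E_k$ has an open gate, so $\xi^0=0$, a contradiction.
\end{proof}

\begin{proposition}\label{exist}
The core is realized on curves arbitrarily near $o$.
\end{proposition}
\begin{proof}
Take $c'_k=c_k$. By \eqref{ellF} and the equations $\Phi_k^{\zeta_k}=v_k$, there is $x^0$ such that $\ell_k(n)=0$ at $(o,x^0)$ whenever $n$ is the content of a box of the core labeled $k$.
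There is one such content in each class of gates of $E_k$, so $\ell_k(n)\ne0$ for all its other gates.
For a transposed filling, replace $c'_k$ and $x^0$ by their negatives. As $Z$ is odd, the same statements then hold for the actual contents.

\emph{The divisors on the chain.}
Fix a column $j$. Let $p^k$ be $p_j$ plus the number of boxes of the core in this column with label at most $k$.
Call $k$ \emph{critical} if $p^{k-1}$ or $p^{k-1}+1$ is a gate of $E_k$, and denote this gate by $n(k)$.
By \eqref{mod17}, two critical indices differ by at least $3$.
The labels in the column are critical. Call the other critical indices \emph{idle}.
At each stage, different columns have different values of $p^k$. So for an idle $k$, no box labeled $k$ has content $n(k)$, and therefore
\begin{equation}\label{idle}
\ell_k(n(k))\ne0\ \text{ at }(o,x^0).
\end{equation}

For each $k$ that is not a label in the column, define $R_k\in E_k$ by $R_k-P_k=z^0_k+p^kw^0_k$, or equivalently $R_k-Q_k=z^0_k+(p^k+1)w^0_k$.
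The formula for the components of $[D]$ shows that $D_j=\sum R_k$, with $R_k$ counted on $E_k$, satisfies \eqref{real} with $L=z^0$.
The point $R_k$ equals $P_k$ or $Q_k$ exactly when $k$ is idle. We must move it when it is a node.

Suppose that $R_k=Q_k$ with $k<h$. Replace $R_k+R_{k+1}$ by a member $R+R'$ of the pencil $|P_{k+1}+R_{k+1}|$ on $E_{k+1}$, which preserves \eqref{real}.
Since $R_{k+1}\ne P_{k+1}$, the function $\Psi^+$ of Lemma \ref{abel} has a single simple pole on this pencil, at $P_{k+1}+R_{k+1}$. So it is a coordinate on the pencil.
Choose the member for which
\begin{equation}\label{first}
x_k+n(k)+\lambda^-_k\Psi^-+\lambda^+_k\Psi^+=0
\end{equation}
at $(o,x^0)$, where $\Psi^\pm$ refer to the divisor in \eqref{real} plus $n(k)(P-Q)$.
This member does not contain $P_{k+1}$. It does not contain $Q_{k+1}$ either, for then \eqref{first} would read $\ell_k(n(k))=0$, against \eqref{idle}.
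If $R_k=P_k$ with $k>1$, do the same on $E_{k-1}$.
Critical indices are at least $3$ apart, so these changes do not affect the neighbors of any other critical index. Now $D_j$ avoids the nodes.

\emph{Smoothing.}
Let $(\eps,\lambda,\tau,x)$ and $D_j$ vary, and regard \eqref{real} with $L=z$ as $h$ equations in $\CC^h$.
Whenever $D_j$ has no point on $E_k$, divide the $k$-th equation by $y_k$.
By Lemma \ref{abel}, the result is holomorphic and reduces to \eqref{first} at $\eps=0$.
At $\eps=0$, each undivided equation prescribes the linear equivalence class of $D_j|_{E_k}$, and each divided equation with $k$ idle prescribes the coordinate on one pencil.
So the equations whose index is not a label in the column have invertible Jacobian with respect to $D_j$, and they determine $D_j$ as a holomorphic function of $(\eps,\lambda,\tau,x)$.

Do this for all columns. One equation is left for each box of the core. For a box with label $k$ and content $n$, the divisor of its column has degree one on the neighbors of $E_k$, so the equation has the form $\ell_k(n)+O(\eps)=0$.
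By $(*)$ and the implicit function theorem, these $m$ equations have solutions with $\eps\ne0$ tending to $(o,x^0)$.

It remains to see that $D_j$ avoids $P$ and $Q$ for these solutions. For $P$, this is clear unless $1$ is idle and $R_1=P$.
In that case, if $D_j$ contained $P$ along a sequence of solutions, Lemma \ref{abel} with $k=1$ and $D^+=D_j-P$ would give $\ell_1(n(1))=0$ in the limit, against \eqref{idle}. The point $Q$ is treated in the same way.
\end{proof}

Twelvefold fillings cover the rectangle up to a bounded number of boxes.

\begin{lemma}\label{tile}
There is an absolute constant $B_1$ such that, for $12\le\alpha\le\beta$, the rectangle can be built by successively adding at most $B_1$ shapes, each of which is a single box, a $2\times2$ square, or a shape with a twelvefold filling. At least eight of them are $2\times2$ squares.
\end{lemma}
\begin{proof}
In a strictly increasing filling, the boxes with labels in a given interval form a shape, and the other boxes can be added one at a time before or after it.
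Note also that integers $0\le\delta_1<\dots<\delta_{12}<12M$ can be found in any prescribed classes modulo $M$. We use two constructions.

(A) Take a rectangle with $a\ge12$ columns and $b\ge4$ rows, and let $l=\lfloor(b-4)/12\rfloor$.
Cut the first $12l$ rows into twelve bands of height $l$. List the resulting $12a$ column segments band by band, from left to right, and group them into $a$ consecutive dozens.
Each dozen is a shape whose segments lie in distinct columns.
Fill its $j$-th segment with $\delta_j+1,\dots,\delta_j+l$, choosing $\delta_j$ so that the label $s$ falls on a content congruent to $\gamma_j+s$.
This filling is strictly increasing. The labels $s$ with $\delta_{12}<s\le\delta_1+l$ occur twelve times, and at most $144M$ boxes have other labels.
The last rows, between $4$ and $15$ in number, can be built from eight $2\times2$ squares and single boxes.
The number of shapes used is bounded in terms of $a$ alone.

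(B) Take a rectangle with $12q$ columns and $b$ rows, where $b\ge12M$ and $b\equiv-12\pmod M$.
In row $i$ and column $12\nu+j$, with $0\le\nu<q$ and $1\le j\le12$, put the label $\nu b+i+\delta_j$, where $\delta_j\equiv-j-\gamma_j\pmod M$.
The filling is strictly increasing because $\delta_{12}<b+\delta_1$.
The content minus the label is $-\nu(b+12)-j-\delta_j\equiv\gamma_j$.
Each label $s$ with $\delta_{12}<s\le qb+\delta_1$ occurs once for each $j$, and at most $144M$ boxes have other labels.

If $\alpha\le14M$, use (A).
Otherwise write $\alpha=12q+a$ with $12\le a<24$, and $\beta=b+b'$ with $b\equiv-12\pmod M$ and $12\le b'<M+12$.
Use (B) on the first $b$ rows of the first $12q$ columns, the transpose of (A) on the $b'$ rows below them, and (A) on the last $a$ columns.
\end{proof}

\section{Components of the expected codimension.}

We now assemble the pieces of the previous sections. Put $B=56B_1$.

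\begin{theorem}\label{main}
Assume that $r\ge11$, $d\le g-1$ and $0\le-\rho(g,r,d)\le3g-B$.
Then $\M^r_{g,d}$ has an irreducible component of codimension exactly $-\rho$ in $\M_g$ whose generic curve $C$ satisfies the following.
\begin{enumerate}[(a)]
\item Every line bundle $A$ on $C$ has $h^0(A)h^1(A)\le(r+1)(g-d+r)$.
\item The curve $C$ has finitely many $g^r_d$'s. Each of them is complete and has surjective Petri map.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha=r+1$ and $\beta=g-d+r$. Then $12\le\alpha\le\beta$ and $g=\alpha\beta+\rho$, and the hypothesis on $\rho$ becomes
\[ 0\le-\rho\le\tfrac34\alpha\beta-14B_1 . \]
Say that a shape with $m$ boxes has \emph{excess} $m-h$ if it is realized on an $m$-sharp curve of genus $h$.
By Example \ref{small}, a single box has excess $0$ and a hook has excess $1$.
By Propositions \ref{sharp} and \ref{exist}, the core of a twelvefold filling of length $T$ has excess $9T-11$.
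By Proposition \ref{glue}, excesses add.

Decompose the rectangle as in Lemma \ref{tile}, and let $T_i$ be the lengths of the twelvefold fillings.
Then $12\sum T_i\ge\alpha\beta-4B_1$, so
\[ \sum(9T_i-11)\ge\tfrac34\alpha\beta-14B_1\ge-\rho . \]
We can shorten a filling by one label, or abandon a filling of length two, and treat the freed boxes as single boxes. Each such move lowers the total excess by at most $9$.
We can also raise it by any number from $0$ to $8$ by using hooks in the squares.
So the total excess can be made exactly $-\rho$, and the whole rectangle is realized by a bundle $L$ on an $\alpha\beta$-sharp curve $(C,P,Q)$ of genus $g$.
Here $p_j=-j$ and $p'_j=\beta-j$, so
\[ L((\alpha-\beta)Q)=\OO\big(D_j+(j-1)P+(\alpha-j)Q\big),\qquad j=1,\dots,\alpha . \]
This bundle has degree $d$ and $\alpha$ sections with distinct orders at $P$. Hence $C\in\M^r_{g,d}$.

Let $A$ be a line bundle on any non-singular marked curve of genus $g$, with $a=h^0(A)$, $b=h^1(A)$ and $1\le a\le b$. Note that $b\le g\le n_0$.
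For $L=A((b-a)Q)$ we have $L_n=A(nP+(b-a-n)Q)$, and so
\begin{equation}\label{lower}
h^0(L_n)\ge\min(a,\ a+n,\ b-n)\qquad\text{for }-a<n<b .
\end{equation}
The right-hand sides add up to $ab$, so $L$ has weight at least $ab$.
On $C$ this gives $ab\le\alpha\beta$, and (a) follows by Serre duality. In particular, every $g^r_d$ on $C$ is complete.

Let $A$ be any $g^r_d$ on $C$. Then $L$ has weight exactly $\alpha\beta$, so it is rigid. Moreover \eqref{lower} is an equality, and the other $L_n$ with $|n|\le n_0$ have no sections.
Let $\xi\in H^1(\OO_C)$ be orthogonal to the image of the Petri map. This means that all sections of $A$ extend to the first-order deformation of $A$ given by $\xi$.
By the equality in \eqref{lower}, each non-zero $H^0(L_n)$ is either $H^0(A)$ or the kernel of a surjective map evaluating $H^0(A)$ on a multiple of $P$ or of $Q$.
So all sections of $L_n$ extend as well.

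Near $L_n$, the divisor $\Theta$ is defined by the determinant of a square matrix of size $h^0(L_n)$ that vanishes at $L_n$. The derivative of this matrix along $\xi$ is the cup product $\xi:H^0(L_n)\to H^1(L_n)$, and the initial form of $\theta$ is, up to a constant, the determinant of its linear part (see \cite[Chapter VI]{ACGH}).
The cup products are zero, so $\partial_\xi$ kills all these initial forms. Rigidity gives $\xi=0$.
Thus the Petri map is surjective, and $W^r_d(C)$ is finite.

Finally, consider the relative $W^r_d$ over the deformation space of $(C,P,Q)$.
By \eqref{lower}, its translate by $(\beta-\alpha)Q$ lies in the locus of weight at least $\alpha\beta$.
By sharpness, it has codimension at least $\alpha\beta$ in the relative Picard variety at \emph{every} point over $C$. Being determinantal, it has codimension at most $\alpha\beta$.
It is proper over the base and has finite fiber over $C$, so its image has pure codimension $\alpha\beta-g=-\rho$ near $C$.
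Hence every component of $\M^r_{g,d}$ through $C$ has codimension $-\rho$.
Properties (a) and (b) together are Zariski open, so they hold at the generic point of any such component.
\end{proof}

\begin{remark}
As $\dim\M_g=3g-3$, the bound on $\rho$ can be improved only in the value of $B$.
For each $r\ge11$ and each $\beta\ge r+1$, the choice $g=\lceil((r+1)\beta+B)/4\rceil$ gives, once $\beta$ is large, a component of a Brill-Noether locus of dimension at most $B$.
\end{remark}

\section{Comparison with loci of larger expected codimension.}

A Brill-Noether locus may have components of more than the expected dimension, so a dimension count alone does not exclude an inclusion. Part (a) of Theorem \ref{main} does.

\begin{theorem}\label{noninc}
Assume that $r\ge11$, $d\le g-1$ and $0\le-\rho(g,r,d)\le3g-B$.
Then $\M^r_{g,d}$ is not contained in the union of all the loci $\M^{r'}_{g,d'}$ with $\rho(g,r',d')<\rho(g,r,d)$.
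\end{theorem}
\begin{proof}
The line bundle of such a $g^{r'}_{d'}$ satisfies $h^0h^1\ge g-\rho(g,r',d')>(r+1)(g-d+r)$. So it cannot exist on the curve of Theorem \ref{main}.
\end{proof}

\begin{example}
Some lower bound on $r$ is necessary in Theorem \ref{noninc} and in Theorem \ref{main}(a).
Doubling a linear series gives $\M^4_{g,d}\subseteq\M^8_{g,2d}$. For $g=4d$ we have
\[ \rho(g,4,d)=-\tfrac{11}4g-20,\qquad\rho(g,8,2d)=-\tfrac72g-72 . \]
For large $g$, the first number is greater than $-3g+B$, and the second is smaller than the first.
This does not exclude components of codimension $-\rho$ in low rank, but it shows that they cannot always be obtained from a bound on $h^0h^1$ for all line bundles.
\end{example}

\end{document}
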